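\documentclass[12pt]{amsart}
\usepackage{amssymb,bbm,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Hps}{\mathsf{H}_p^{\mathrm{psph}}}
\newcommand{\Hs}{\mathsf{H}_p^{\mathrm{sph}}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\pp}{\mathbbm{p}}
\newcommand{\spp}{\mathbbm{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Ext}{\operatorname{Ext}^\bullet_\hbar}
\newcommand{\Inv}{\operatorname{Inv}}

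\begin{document}

\title{Rational Cherednik algebras of $G(\ell,p,n)$ through zeros and poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LePage and Webster realized the spherical and partially spherical Cherednik
algebras of $G(\ell,p,n)$ as convolution algebras of line operators. We give a
short proof of their theorem, in which we: (1) describe the convolution algebra
by the zeros and poles of difference operators; (2) check these conditions on
the generators of the full Cherednik algebra; and (3) deduce equality by setting
one parameter to zero. We need no generators for the subalgebras, and we do not
assume the case $p=1$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of LePage
and Webster \cite[Thm.~5.2, Cor.~5.3, Thm.~5.5]{LW}. Their theorem recovers the
partially spherical and spherical subalgebras of the rational Cherednik algebra
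$\HH_p$ of $G(\ell,p,n)$ from line operators in the Jordan quiver gauge theory:
\[
\Hps\cong\bigoplus_{a=0}^{p-1}\Ext(\pp_0,\pp_a),\qquad
\Hs\cong\bigoplus_{a=0}^{p-1}\Ext(\spp_0,\spp_a).
\]
We prove it for all values of the parameters, including the identification of
the individual summands (Theorem~\ref{thm:main}). The argument is related to
earlier work as follows:
\begin{enumerate}
\item Kodera and Nakajima \cite{KN}, Braverman, Etingof and Finkelberg
\cite{BEF}, and Webster \cite{Webalt} treated the case $p=1$. We do not assume
their isomorphisms. We do use Webster's polynomial representation, which is built
on the operators of Dunkl and Opdam \cite{DO}, and we derive it again as an
induced module (Proposition~\ref{prop:poly}).

\item LePage and Webster start from the case $p=1$, find generators of $\Hps$,
compute their action on polynomials, and match them with six families of
homology classes. None of these steps is needed here.

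\item Ginzburg, Kapranov and Vasserot \cite{GKV} described Hecke algebras by
zeros and poles. Cri\c{s}an \cite{Cri}, extending a gluing construction of
Teleman \cite{Tel}, and Klyuev \cite{Kly} did the same for Coulomb branches. Our
Lemma~\ref{lem:basis} and Proposition~\ref{prop:geometry} are versions of their
argument, proved here in the form we need. What we add is a condition on zeros
for \emph{each} character of the diagonal subgroup of $G(\ell,p,n)$. It makes
sense on all of $\HH_p$, where it can be read off from three formulas
(Proposition~\ref{prop:zeros}).

\item Deformation from $k=0$ is used in \cite[\S2]{BEF} to compare algebras for
generic $k$, and in \cite{CCCL} to characterize a basis of the trigonometric
Cherednik algebra. We combine the same specialization with Nakayama's lemma to
obtain injectivity and surjectivity at once (Lemma~\ref{lem:nakayama}).
\end{enumerate}
Apart from textbook facts, we quote only the PBW theorem and the general
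formalism of convolution, which is needed to state the result. The proof also
recovers the Galois orders of \cite{LW} (Corollary~\ref{cor:galois}). We do not
revisit the results of that paper on representation theory.

\section{Background}

\subsection{Affine permutations}\label{ss:affine}
Fix positive integers $n$ and $p\mid\ell$, and put $d=\ell/p$. We keep the
parameters formal and work over $R=\C[\hbar,k,h_0,\dots,h_{d-1}]$, with the
conventions $h_{m+d}=h_m$ and $\kappa=\ell k$. Let $P=R[u_1,\dots,u_n]$, graded
with every variable in degree $1$, and let $K$ be its fraction field. Define
$u_i$ for all $i\in\Z$ by $u_{i+n}=u_i+\hbar$.

Let $\widehat S_n$ be the group of permutations $w$ of $\Z$ with
$w(i+n)=w(i)+n$. It acts faithfully and $R$-linearly on $P$ by
$u_i\mapsto u_{w(i)}$. Each element is uniquely a product $z^\lambda\bar w$ with
$\lambda\in\Z^n$ and $\bar w\in S_n$, where
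$z^\lambda=z_1^{\lambda_1}\cdots z_n^{\lambda_n}$ sends $i\in[1,n]$ to
$i+n\lambda_i$. We use the transpositions $s_i=(i,i+1)$ for $1\le i<n$, the
rotation $\omega(i)=i+1$, the central element $\theta=(z_1\cdots z_n)^d$, and the
subgroups
\[
W_1=\{z^\lambda\bar w\mid\lambda\in\ell\Z^n\},\qquad
W_p=\bigsqcup_{a=0}^{p-1}W_1\theta^a .
\]
The group $W_1$ is the extended affine Weyl group of $GL_n$. Its {\bf roots} are
the forms $u_j-u_i+m\ell\hbar$ with $i\ne j$ in $[1,n]$ and $m\in\Z$. The set
$\Phi^+$ of positive roots consists of those with $m>0$, or with $m=0$ and $j>i$.
Note that $\theta$ fixes every root. For $w\in W_p$, put
$\Inv(w)=\Phi^+\setminus w\Phi^+$, and call its size $|w|$ the {\bf length} of
$w$. Recall that the reflection in a positive root $\alpha\notin\Inv(w)$
satisfies $|s_\alpha w|>|w|$.

\subsection{Operators with prescribed zeros}
We regard a finite sum $f=\sum f_ww$ in $K\rtimes\widehat S_n$ as an operator on
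$K$. By the independence of characters, it is determined by its restriction to
$P$. Let $P^\circ$ be obtained from $P$ by inverting the roots, and consider the
set of linear forms
\[
D=\{\alpha+\kappa\mid\alpha\in\Phi^+\}\ \cup\
\{u_i+m\hbar-h_{-m}\mid 1\le i\le n,\ m\ge1\}.
\]
For $w=z^\lambda\bar w\in W_p$, let $E_w$ be the product of the elements of
$D\setminus wD$. Since $d\mid\lambda_i$, we have
\begin{equation}\label{eq:E}
E_w=F_w\prod_{\alpha\in\Inv(w)}(\alpha+\kappa),\qquad\text{where}\qquad
F_w=\prod_{i=1}^n\ \prod_{1\le m\le\lambda_i}(u_i+m\hbar-h_{-m}).
\end{equation}
Put $C_w=E_w/\prod_{\alpha\in\Inv(w)}\alpha$. At $k=0$ this equals $F_w$.

\begin{definition}
Let $\cB$ be the left $P$-module of operators $f=\sum_{w\in W_p}f_ww$ such that
\[
f(P)\subset P\qquad\text{and}\qquad f_w\in E_wP^\circ\quad\text{for all }w.
\]
For $a\in\Z/p\Z$, let $\cB_a$ consist of those supported on $W_1\theta^a$. A
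{\bf triangular family} is a choice, for each $a$ and each $w\in W_1\theta^a$, of
a homogeneous element $b_w\in\cB_a$ of the form
\[
b_w=C_ww+(\text{terms of smaller length}).
\]
\end{definition}

\begin{lemma}\label{lem:basis}
Any triangular family is a $P$-basis of $\cB$. In particular, if one exists, then
$\cB=\bigoplus_a\cB_a$.
\end{lemma}

\begin{proof}
Independence is clear. By induction on length, the family spans if we know that
$f_w\in PC_w$ whenever $f\in\cB$ and $w$ has maximal length in the support of
$f$.

Fix $\alpha\in\Phi^+$. We remove the elements $v\ne w$ from the support one at a
time, as in Artin's proof of the independence of characters. The operator
$fu_i-v(u_i)f$ still preserves $P$, and its coefficient at $v'$ is
$(v'(u_i)-v(u_i))f_{v'}$. Thus $v$ disappears, and $f_w$ is multiplied by
$w(u_i)-v(u_i)$. The only affine permutations that change every $u_j$ by a
multiple of $\alpha$ are $1$ and $s_\alpha$. So we can choose $i$ to make this
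factor prime to $\alpha$ if $v\ne s_\alpha w$, and equal to $\pm\alpha$ if
$v=s_\alpha w$. At the end we have an operator $gw$ preserving $P$, so that
$g\in P$.

Hence $f_w$ has at most a simple pole along $\alpha$. It has none unless
$s_\alpha w$ lies in the support, and then $\alpha\in\Inv(w)$ by maximality.
Therefore $f_w\prod_{\alpha\in\Inv(w)}\alpha$ lies in $P$. It is divisible by
$E_w$, because $E_w$ is prime to every root.
\end{proof}

All our denominators are prime to $k$, so we may set $k=0$ in the coefficients of
an operator.

\begin{lemma}\label{lem:nakayama}
Assume that a triangular family exists. Let $M$ be a non-negatively graded
$P$-module and $\phi\colon M\to\cB$ a graded $P$-linear map. Suppose that $M/kM$
is spanned by elements $\mu_w$, for $w\in W_p$, with
$\phi(\mu_w)|_{k=0}=F_ww$. Then $\phi$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $\phi(\mu_w)=\sum g_vb_v$ with $g_v\in P$, and let $v$ have maximal length
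among the elements with $g_v\notin kP$. At $k=0$, the coefficient of $v$ in this
sum is $g_vF_v\ne0$. So $v=w$ and $g_w\in1+kP$. Thus the $\phi(\mu_w)$ are
unitriangular in the basis $b_v$ of $\cB/k\cB$, and $\phi$ is bijective modulo
$k$.

It follows that multiplication by $k$ is surjective on the cokernel of $\phi$.
Since $\cB$ has no $k$-torsion, the same holds for the kernel. Both are
non-negatively graded, as $\deg b_w=\deg F_w\ge0$. Hence both vanish.
\end{proof}

\section{Cherednik algebras}

\subsection{The standard presentation}
Let $\zeta=e^{2\pi i/\ell}$. We have $G(\ell,1,n)=T\rtimes S_n$, where $T$ is
generated by commuting elements $t_1,\dots,t_n$ of order $\ell$. The subgroup
$G(\ell,p,n)$ is $A\rtimes S_n$, where $A$ is generated by the $t_i^p$ and the
$t_it_j^{-1}$. Let $h$ be the polynomial of degree less than $\ell$ with
$h(\zeta^m)=h_m$. Since $h_{m+d}=h_m$, we have $h(t_i)\in R[A]$. For $i\ne j$,
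put
\[
\pi_{ij}=\frac1\ell\sum_{m=0}^{\ell-1}t_i^mt_j^{-m},\qquad
\gamma_{ij}=\kappa\,\pi_{ij}\,(i,j).
\]
Since $\pi_{ij}t_i=\pi_{ij}t_j$, the element $\gamma_{ij}=\gamma_{ji}$ commutes
with $T$.

\begin{definition}
The $R$-algebra $\HH_1$ is generated by $G(\ell,1,n)$, commuting elements
$x_1,\dots,x_n$, and commuting elements $y_1,\dots,y_n$. Both families are
permuted by $S_n$, and
\begin{gather*}
t_ix_j=\zeta^{\delta_{ij}}x_jt_i,\qquad t_iy_j=\zeta^{-\delta_{ij}}y_jt_i,\\
[x_i,y_i]=\hbar+\sum_{j\ne i}\gamma_{ij}+h(t_i)-h(\zeta^{-1}t_i),\qquad
[x_i,y_j]=-k\sum_{m=0}^{\ell-1}\zeta^{-m}t_i^mt_j^{-m}(i,j)\quad(i\ne j).
\end{gather*}
The {\bf rational Cherednik algebra} $\HH_p$ is the subalgebra generated by
$G(\ell,p,n)$ and the $x_i,y_i$.
\end{definition}

This is the algebra of \cite[\S3.1]{LW}; as there, the reflections
$t_i^mt_j^{-m}(i,j)$ share one parameter even when $n=2$. The PBW theorem
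\cite[Thm.~1.3]{EG} says that the associated graded of $\HH_p$, for the
filtration by degree in $x$ and $y$, is $R[x,y]\rtimes G(\ell,p,n)$. This
includes the case of $\HH_1$. We grade both algebras by placing the $x_i$ and the
parameters in degree $1$, and the $y_i$ and the group in degree $0$.

\subsection{A polynomial representation}
The {\bf Dunkl--Opdam elements} of $\HH_p$ are
\begin{equation}\label{eq:DO}
u_i=y_ix_i+h(t_i)+\sum_{j>i}\gamma_{ij}
=x_iy_i-\hbar+h(\zeta^{-1}t_i)-\sum_{j<i}\gamma_{ij}.
\end{equation}
Extend the indices to $\Z$ by $u_{i+n}=u_i+\hbar$ and $t_{i+n}=\zeta^{-1}t_i$,
and put $\xi_i=u_i-h(t_i)$. The group $\widehat S_n$ acts on the abstract ring
$\UU=P\otimes\C[T]$ by permuting the indices of the $u_i$ and $t_i$.

Write $r_i$ for $(i,i+1)\in\HH_p$, and let $c=r_1\cdots r_{n-1}$ be the cycle
$i\mapsto i+1$. Put
\[
\sigma=x_1c=cx_n,\qquad\tau=c^{-1}y_1=y_nc^{-1}.
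\]
Then $\HH_p$ is generated over $R[A]$ by $\sigma$, $\tau$ and the $r_i$. By
\eqref{eq:DO}, we have $\sigma\tau=\xi_{n+1}$ and $\tau\sigma=\xi_n$. The next
two statements are known \cite{DO}, \cite[\S2]{Webalt}; we include short proofs.

\begin{lemma}\label{lem:relations}
The elements $u_i$ and $t_i$ all commute. For $f\in\UU$, we have
\[
\sigma f=\omega(f)\sigma,\qquad\tau f=\omega^{-1}(f)\tau,\qquad
r_if=s_i(f)r_i+\kappa\,\pi_{i,i+1}\frac{f-s_i(f)}{u_i-u_{i+1}}.
\]
\end{lemma}

\begin{proof}
It suffices to prove commutativity and to check the formulas for $f=u_j$ and
$f=t_j$. The case $f=t_j$ is immediate. The third formula for $f=u_j$ holds
because $r_iu_ir_i=u_{i+1}+\gamma_{i,i+1}$ and $r_i$ commutes with $u_j$ for the
other $j\ne i+1$ in $[1,n]$.

For $2\le j\le n$, put $\tilde u_j=cu_{j-1}c^{-1}=u_j+\gamma_{1j}$. By
\eqref{eq:DO}, the difference $\tilde u_j-x_jy_j$ commutes with $x_1$ and $y_1$.
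So the defining relations give
\[
[x_1,\tilde u_j]=x_j[x_1,y_j]=-\gamma_{1j}x_1,\qquad
[\tilde u_j,y_1]=[x_j,y_1]y_j=-y_1\gamma_{1j}.
\]
That is, $x_1\tilde u_j=u_jx_1$ and $\tilde u_jy_1=y_1u_j$. Equivalently,
$\sigma u_{j-1}=u_j\sigma$ and $u_{j-1}\tau=\tau u_j$. Expanding
$\sigma\tau\sigma$ and $\tau\sigma\tau$ in two ways gives these identities for
$j=n+1$, and hence for all $j\in\Z$.

Each $u_j$ commutes with $T$ by \eqref{eq:DO}, and with $\sigma\tau=\xi_{n+1}$ by
the above. So it commutes with $u_1$. Finally,
$[u_i,u_j]\sigma^{i-1}=\sigma^{i-1}[u_1,u_{j-i+1}]=0$ for $i\ge1$, and $\sigma$
is not a zero divisor by the PBW theorem.
\end{proof}

\begin{proposition}\label{prop:poly}
There is a graded homomorphism
$\phi\colon\HH_1\to(K\otimes\C[T])\rtimes\widehat S_n$ which fixes the $u_i$ and
$t_i$, and satisfies
\begin{equation}\label{eq:phi}
\phi(\tau)=\omega^{-1},\qquad\phi(\sigma)=\xi_{n+1}\omega,\qquad
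\phi(r_i)=s_i+\frac{\kappa\,\pi_{i,i+1}}{u_i-u_{i+1}}(1-s_i).
\end{equation}
The operators in its image preserve $\UU$.
\end{proposition}

\begin{proof}
Induce to $\HH_1$ the character of $R[y]\rtimes S_n$ sending each $y_i$ and $r_i$
to $1$, and call the generating vector $\mathbf 1$. By the PBW theorem, the
induced module has an $R$-basis $x^\nu g\mathbf 1$, with $g\in T$. The element
$u_i$ sends $x^\nu g\mathbf 1$ to a root of unity times $x_ix^\nu g\mathbf 1$,
plus terms of lower degree in $x$. Hence $f\mapsto f\mathbf 1$ identifies $\UU$
with this module.

We have $r_i\mathbf 1=\tau\mathbf 1=\mathbf 1$ and
$\sigma\mathbf 1=\sigma\tau\mathbf 1=\xi_{n+1}\mathbf 1$. By
Lemma~\ref{lem:relations}, the generators therefore act by \eqref{eq:phi}. An
element of the target ring is determined by its action on $\UU$, so $\phi$ is
well defined.
\end{proof}

\subsection{The partially spherical subalgebra}
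Let $e$ and $e'$ be the averaging idempotents of $G(\ell,p,n)$ and $A$. The
{\bf spherical} and {\bf partially spherical} subalgebras are $\Hs=e\HH_pe$ and
$\Hps=e'\HH_pe'$. We say that an element $X$ of either has {\bf charge}
$a\in\Z/p\Z$ if $t_1Xt_1^{-1}=\zeta^{ad}X$. This is the $\Z/p\Z$-grading of
\cite[\S3.3]{LW}. Note that $\Hps$ is a graded left $P$-module.

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:zeros}
If $X\in\Hps$, then $\phi(X)=fe'$ for a unique $f\in\cB$. If $X$ has charge $a$,
then $f\in\cB_a$.
\end{proposition}

\begin{proof}
For a character $\chi$ of $A$, let $e_\chi$ be its idempotent, and let
$g(\chi)\in P$ be the value of $g\in P\otimes\C[A]$ at $\chi$. The group
$\widehat S_n$ permutes these idempotents, and we define $w\chi$ by
$w(e_\chi)=e_{w\chi}$. For integers $i\not\equiv j\pmod n$, write $i\sim_\chi j$
if $(t_it_j^{-1})(\chi)=1$. Put
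\begin{align*}
P_\chi&=P\big[(u_j-u_i)^{-1}\mid i\sim_\chi j\big],\\
D_\chi&=\{u_j-u_i+\kappa\mid i<j,\ i\sim_\chi j\}\ \cup\ \{\xi_i(\chi)\mid i>n\}.
\end{align*}
For the trivial character, these are $P^\circ$ and $D$. In general
$wP_\chi=P_{w\chi}$, and $D_{w\chi}\setminus wD_\chi$ is the finite set
\begin{equation}\label{eq:difference}
\{u_j-u_i+\kappa\mid i<j,\ w^{-1}(i)>w^{-1}(j),\ i\sim_{w\chi}j\}\ \cup\
\{\xi_i(w\chi)\mid i>n\ge w^{-1}(i)\}.
\end{equation}
Call a term $g\,w\,e_\chi$ {\bf admissible} if $g$ lies in $P_{w\chi}$ and is
divisible there by the product of this set.

Products of admissible terms are admissible. Indeed, the product of
$g\,w\,e_\chi$ and $g'w'e_{\chi'}$ is zero unless $\chi=w'\chi'$. In that case it
is $g\,w(g')\,ww'e_{\chi'}$, and
\[
D_{w\chi}\setminus ww'D_{\chi'}\ \subset\
(D_{w\chi}\setminus wD_\chi)\ \cup\ w(D_\chi\setminus w'D_{\chi'}).
\]

The generators of $\HH_p$ map to sums of admissible terms. The set
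\eqref{eq:difference} is empty for $w=1$ and $w=\omega^{-1}$, and it is
$\{\xi_{n+1}(\omega\chi)\}$ for $w=\omega$. This deals with $R[A]$, $\tau$ and
$\sigma$. For $w=s_i$, the set is empty unless $i\sim_\chi i+1$, in which case it
is $\{u_{i+1}-u_i+\kappa\}$. In these two cases, $\phi(r_i)e_\chi$ is
respectively $s_ie_\chi$ and
\begin{equation}\label{eq:DL}
\Big(1+\frac{u_{i+1}-u_i+\kappa}{u_{i+1}-u_i}\,(s_i-1)\Big)e_\chi .
\end{equation}

Thus $\phi(X)$ is a sum of admissible terms for every $X\in\HH_p$. If
$X\in\Hps$, only the terms with $\chi$ and $w\chi$ both trivial survive. The
element $z^\lambda$ multiplies $t_it_j^{-1}$ by $\zeta^{\lambda_j-\lambda_i}$ and
$t_i^p$ by $\zeta^{-p\lambda_i}$, so the stabilizer of the trivial character is
$W_p$. Hence $\phi(X)=\sum_{w\in W_p}f_ww\,e'$ with $f_w\in E_wP^\circ$. The
operator $f=\sum f_ww$ preserves $P$, because $\phi(X)$ preserves $\UU$. Finally,
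for $w\in W_1\theta^a$ we have
$t_1(we')t_1^{-1}=t_1t_{w(1)}^{-1}e'w=\zeta^{ad}we'$, which gives the claim about
charge.
\end{proof}

From now on we drop the factor $e'$. Thus $\phi\colon\Hps\to\cB$ is graded,
$P$-linear and multiplicative. For $\lambda\in\Z^n$, let $X^\lambda$ be the
product of the $x_i^{\lambda_i}$ with $\lambda_i>0$ and the $y_i^{-\lambda_i}$
with $\lambda_i<0$, in this order. For $w=z^\lambda\bar w\in W_p$, put
$\mu_w=e'X^\lambda\bar we'$.

\begin{lemma}\label{lem:modk}
The $\mu_w$ span $\Hps/k\Hps$ over $P$, and $\phi(\mu_w)|_{k=0}=F_ww$.
\end{lemma}

\begin{proof}
Work modulo $k$. Then $[x_i,y_j]=0$ for $i\ne j$, and $x_iy_i=\xi_{n+i}$. By
Lemma~\ref{lem:relations}, we also have $x_if=z_i(f)x_i$ for $f\in\UU$. So in a
PBW monomial we can move every pair $x_iy_i$ to the left, and $\HH_p/k\HH_p$ is
spanned over $P\otimes\C[A]$ by the $X^\lambda\bar w$. Multiplying by $e'$ on both
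sides kills such an element unless $X^\lambda$ commutes with $A$, that is, unless
$z^\lambda\in W_p$.

At $k=0$, the formulas \eqref{eq:phi} give $\bar w\mapsto\bar w$,
$x_i\mapsto\xi_{n+i}z_i$ and $y_i\mapsto z_i^{-1}$. Thus $x_i^m$ maps to
$\xi_{n+i}\xi_{2n+i}\cdots\xi_{mn+i}\,z_i^m$. Evaluating at the trivial character
and comparing with \eqref{eq:E} completes the proof.
\end{proof}

\section{Relationship to Coulomb branches}

\subsection{Vortex line operators}
Let $G=GL_n$ and $N=\gl_n\oplus(\C^n\otimes\C^\ell)$. Following
\cite[\S5.2]{LW}, we put $t=z^\ell$ and identify $N((t))$ with
$\gl_n((t))\oplus\C^n((z))$. Let $Q$ be the torus whose character lattice has
basis $\hbar,\kappa,h_0,\dots,h_{d-1}$. It acts on $G((t))$ by loop rotation,
giving $t$ the weight $\ell\hbar$. Together with the diagonal torus of $G$, it
acts on the standard basis vectors of $N((t))$ with weights
\begin{equation}\label{eq:weights}
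\operatorname{wt}(t^m\mathbf e_{ji})=u_j-u_i+m\ell\hbar+\kappa,\qquad
\operatorname{wt}(z^{m-1}\mathbf e_i)=u_i+m\hbar-h_{-m}.
\end{equation}
These are the $p$-cyclic masses of \cite[\S5.3]{LW}, with the mass of $\gl_n$
normalized to be $\ell k$. We view $W_1$ as a group of monomial matrices in
$G((t))$. Its action on the weights \eqref{eq:weights} is then the action of
Section~\ref{ss:affine}.

Let $I\subset G[[t]]$ be the Iwahori subgroup of matrices that are lower
triangular modulo $t$, and let $\mathfrak I$ be its Lie algebra. For $a\in\Z$,
put
\[
L_a=\mathfrak I\oplus z^{ad}\C^n[[z]],\qquad L'_a=\gl_n[[t]]\oplus z^{ad}\C^n[[z]].
\]

\begin{definition}[\cite{LW}]
The {\bf Procesi lines} and {\bf spherical Procesi lines} are the pairs
$\pp_a=(L_a,I)$ and $\spp_a=(L'_a,G[[t]])$. For two such pairs $\LL=(L,\cG)$ and
$\tilde\LL=(\tilde L,\tilde\cG)$, put
\[
\cR=\{(g\tilde\cG,\mathsf v)\in G((t))/\tilde\cG\times L\mid\mathsf v\in g\tilde L\},
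\qquad\Ext(\LL,\tilde\LL)=H_\bullet^{BM,\,\cG\rtimes Q}(\cR).
\]
\end{definition}

As in \cite[\S2]{BFN}, this homology is computed over one Schubert variety at a
time, after dividing by a small lattice. We use the following standard formalism;
see \cite[\S2.7]{CG} for finite dimensions, and \cite[\S3]{BFN},
\cite[\S3]{WebSD} and \cite{GKO} for loop groups.
\begin{itemize}
\item Convolution
$\Ext(\LL_1,\LL_2)\otimes\Ext(\LL_2,\LL_3)\to\Ext(\LL_1,\LL_3)$ is associative,
and it multiplies supports in $G((t))$. The unit is the class of the fiber over
the base point.
\item A class $\beta\in\Ext(\LL,\tilde\LL)$ defines an operator
$H^\bullet_{\tilde\cG\rtimes Q}(\mathrm{pt})\to H^\bullet_{\cG\rtimes Q}(\mathrm{pt})$:
pull back to $\cR$, cap with $\beta$, push forward to $L$, and divide by $[L]$.
Convolution of classes goes to composition of operators.
\end{itemize}
The cohomology rings here are $P$ for $I$, and $P^{S_n}$ for $G[[t]]$. For
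$\beta\in\Ext(\pp_a,\pp_{a'})$, we define the operator
\[
\psi(\beta)=\theta^{-a}\circ\beta\circ\theta^{a'}\colon P\to P.
\]
Clearly $\psi$ also takes convolution to composition.

\begin{proposition}\label{prop:geometry}
A triangular family exists, and $\psi$ is an isomorphism from
$\Ext(\pp_a,\pp_{a'})$ onto $\cB_{a'-a}$.
\end{proposition}

\begin{proof}
We may replace $I$ by its maximal torus. For $v\in W_1$, the Schubert cell
$IvI/I$ is an affine space with tangent weights $\Inv(v)$ at $v$. The part of
$\cR$ above it is a vector bundle, with fiber $V_v=L_a\cap vL_{a'}$ at $v$. So the
classes $\beta_v$ of the closures of these bundles form a homogeneous $P$-basis of
the homology. Restricting $[V_v]$ to the bundle containing it gives
\[
[V_v]\in\Big(\prod_{\alpha\in\Inv(v)}\alpha\Big)\beta_v+\sum_{|v'|<|v|}P\beta_{v'},
\quad\text{so}\quad
\beta_v\in\frac{[V_v]}{\prod_{\alpha\in\Inv(v)}\alpha}+\sum_{|v'|<|v|}P^\circ[V_{v'}].
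\]

The operator of $[V_v]$ is $v$ followed by multiplication by the product of the
weights of $L_a/V_v$. Diagonal matrices contribute nothing to this quotient. By
\eqref{eq:weights}, the remaining weights of $L_a$ form the set $\theta^aD$, each
with multiplicity one. So the weights of $L_a/V_v$ are
$\theta^aD\setminus v\theta^{a'}D$, and
\[
\psi([V_v])=E_ww,\qquad\text{where }w=v\theta^{a'-a}.
\]
The operator $\psi(\beta_v)$ preserves $P$ by construction. Hence it lies in
$\cB_{a'-a}$, with leading term $C_ww$. Fixing $a$ and letting $a'$ run over $p$
consecutive integers, we obtain a triangular family. Since
$\psi(g\beta)=\theta^{-a}(g)\psi(\beta)$ for $g\in P$, Lemma~\ref{lem:basis}
completes the proof.
\end{proof}

\subsection{Connection to \texorpdfstring{$G(\ell,p,n)$}{G(l,p,n)}}
The product in \cite[Thm.~5.5]{LW} uses two identifications, which make sense for
both kinds of lines.
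\begin{itemize}
\item Multiplication by $z^d$ on $\C^n((z))$ commutes with $G((t))$, carries
$L_a$ to $L_{a+1}$, and acts on the weights \eqref{eq:weights} by $\theta$. It
induces a {\bf translation}
$\Ext(\pp_a,\pp_{a'})\cong\Ext(\pp_{a+1},\pp_{a'+1})$, which conjugates operators
by $\theta$. So translation does not change $\psi(\beta)$.
\item The scalar matrix $t$ carries $L_a$ to $L_{a+p}$. The fiber over $t$ gives
an isomorphism in $\Ext(\pp_{a+p},\pp_a)$, whose operator is $\theta^p$. So $\psi$
sends it to $1$.
\end{itemize}
To multiply $\beta\in\Ext(\pp_0,\pp_a)$ by $\beta'\in\Ext(\pp_0,\pp_{a'})$, where
$0\le a,a'<p$, one translates $\beta'$ to $\Ext(\pp_a,\pp_{a+a'})$ and convolves.
If $a+a'\ge p$, one then identifies $\pp_{a+a'}$ with $\pp_{a+a'-p}$. By the two
observations above, $\psi$ takes this product to composition of operators.

\begin{theorem}[LePage--Webster]\label{thm:main}
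For all $a,a'\in\Z$, the spaces $\Ext(\pp_a,\pp_{a'})$ and
$\Ext(\spp_a,\spp_{a'})$ are isomorphic to the charge $a'-a$ parts of $\Hps$ and
$\Hs$, respectively. These maps give isomorphisms of $R$-algebras
\[
\Hps\cong\bigoplus_{a=0}^{p-1}\Ext(\pp_0,\pp_a),\qquad
\Hs\cong\bigoplus_{a=0}^{p-1}\Ext(\spp_0,\spp_a).
\]
The same holds after any specialization of the parameters.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:geometry}, a triangular family exists. So
Lemmas~\ref{lem:nakayama} and~\ref{lem:modk} show that $\phi\colon\Hps\to\cB$ is
an isomorphism. By Proposition~\ref{prop:zeros}, it matches the charge $a$ part
with $\cB_a$. Composing $\phi^{-1}$ with $\psi$ proves the claims about $\Hps$.

For the spherical case, let $\iota_a\in\Ext(\pp_a,\spp_a)$ be the class of the
fiber $L_a$ over the base point. Its operator is the inclusion
$P^{S_n}\subset P$. Let $\jmath_a\in\Ext(\spp_a,\pp_a)$ be $1/n!$ times the class
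of
\[
\{(gI,\mathsf v)\mid g\in G[[t]],\ \mathsf v\in gL_a\}.
\]
The projection of this space to $L'_a$ is generically $n!$ to one, since a generic
matrix preserves exactly $n!$ complete flags. So the operator of $\jmath_a$ sends
$1$ to $1$. The class $\jmath_a\iota_a$ is supported over the base point, so it
is a $P^{S_n}$-multiple of the unit. As its operator fixes $1$, we get
$\jmath_a\iota_a=1$.

Translation preserves the families $\iota_a$ and $\jmath_a$. So
$\epsilon=\psi(\iota_a\jmath_a)\in\cB_0$ is independent of $a$, and it is a
projection of $P$ onto $P^{S_n}$. The map
$\beta\mapsto\psi(\iota_a\beta\jmath_{a'})$ is then a bijection from
$\Ext(\spp_a,\spp_{a'})$ to $\epsilon\cB_{a'-a}\epsilon$. It respects convolution
and translation, and it sends the class of $t$ to $\epsilon$. Hence it gives an
algebra isomorphism $\bigoplus_a\Ext(\spp_0,\spp_a)\cong\epsilon\cB\epsilon$.

On the other side, $\Hs=e\Hps e\cong\bar e\cB\bar e$, where
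$\bar e=\phi(e)\in\cB_0$. By \eqref{eq:DL}, a polynomial is fixed by $\phi(r_i)$
exactly when it is fixed by $s_i$. So $\bar e$ is also a projection of $P$ onto
$P^{S_n}$, and therefore $\epsilon\bar e=\bar e$ and $\bar e\epsilon=\epsilon$. It
follows that $f\mapsto f\bar e$ is an algebra isomorphism
$\epsilon\cB\epsilon\to\bar e\cB\bar e$, with inverse $f\mapsto f\epsilon$. It
preserves the $\Z/p\Z$-grading.

Finally, all these maps are $R$-linear, so they may be specialized.
\end{proof}

\begin{remark}
Two choices of convention are immaterial. Reversing the order of convolution gives
the opposite algebras, and $\HH_p$ has an anti-automorphism that exchanges $x_i$
with $y_i$ and fixes $e$ and $e'$. Also, one formula in \cite[\S5.2]{LW} uses the
pronilpotent radical of $\mathfrak I$ in the definition of $\pp_a$. This changes
only the diagonal matrices, so Proposition~\ref{prop:geometry} holds for it with
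the same proof.
\end{remark}

\subsection{Principal Galois orders}
We end with a by-product, first proved in \cite[\S3.4]{LW}. Let $\Lambda$ be the
group of translations in $W_p$. Following \cite{Har}, a subring of one of the two
rings of operators below is a {\bf principal Galois $\Gamma$-order} if it contains
$\Gamma$, preserves $\Gamma$, and spans the whole ring over the fraction field of
$\Gamma$ on either side.

\begin{corollary}\label{cor:galois}
The algebra $\Hps$ is a principal Galois $P$-order in $K\rtimes W_p$, and $\Hs$ is
a principal Galois $P^{S_n}$-order in $(K\rtimes\Lambda)^{S_n}$. This remains true
for numerical parameters with $\hbar\ne0$.
\end{corollary}

\begin{proof}
The basis $b_w$ is triangular with nonzero leading coefficients, also after such a
specialization. This proves the first claim. Since $K=K^{S_n}P$, the algebra $\cB$
already spans $K\rtimes W_p$ over $K^{S_n}$, and this field commutes with
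$\bar e$. So $\bar e\cB\bar e$ spans $\bar e(K\rtimes W_p)\bar e$. Restriction of
operators to $K^{S_n}$ identifies the latter ring with $(K\rtimes\Lambda)^{S_n}$,
and $\bar e\cB\bar e$ preserves $P^{S_n}$.
\end{proof}

\end{document}
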